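\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\cli{\textsc{Maximum Clique}\xspace}

\title{A Short Proof of the Odd-Cycle Theorem\\ for Complements of Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A disk graph records which pairs in a family of closed disks have a common point.
Bonnet, Giannopoulos, Kim, Rz\k{a}\.zewski, and Sikora [SoCG '18] proved that a graph of maximum degree at most two has a disk graph as its complement exactly when it contains at most one odd cycle.
We give short proofs of both implications.
Two odd cycles are excluded by the sign of a product of cross-ratios, and all the remaining graphs are represented within one explicit family of disks.
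We also derive their QPTAS and subexponential algorithm for \cli from one elementary lemma.
Finally, our argument extends to convex pseudo-disks, where the exclusion of two odd cycles was conjectured by Grelier.
\end{abstract}

\section{Introduction}

A graph is a \emph{disk graph} if its vertices can be assigned closed disks in the plane so that two vertices are adjacent precisely when their disks meet.
The approximation schemes and the subexponential algorithm for \cli on these graphs rest on a theorem about odd cycles in their complements.
The purpose of this paper is to simplify the proof of that theorem.

\paragraph*{Known results.}
For disks of equal radii, \cli is solvable in polynomial time~\cite{Clark}.
For arbitrary radii, Bonnet et al.~\cite{BGKRS} obtained a quasi-polynomial-time approximation scheme (QPTAS) with running time $2^{O(\log^5 n)}$ and an exact algorithm with running time $2^{\tilde O(n^{2/3})}$.
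Both come from their main structural result, Theorem~\ref{thm:main} below, combined with theorems of Bock et al.~\cite{Bock} and Gy\H{o}ri et al.~\cite{Gyori}.
Bonamy et al.~\cite{BBBCT} then found a randomized efficient polynomial-time approximation scheme and excluded two odd cycles for unit balls as well.
Dvo\v{r}\'ak and Pek\'arek~\cite{DP} generalized the approximation results.
Bonnet, Grelier, and Miltzow~\cite{BGM} treated homothets of a centrally symmetric convex set.
Grelier~\cite{Grelier} conjectured that the obstruction holds for all convex pseudo-disks, and proved it when one of the two cycles is a triangle.

The only proof of the full characterization that we know is the one in~\cite{BGKRS} and its journal version~\cite{JACM}.
To exclude two odd cycles, it moves the centers into general position, analyzes the positions of four centers representing a $K_{2,2}$, and counts three kinds of crossings between two closed polygons and their supporting lines.
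The converse takes several pages.
It builds one even cycle along a convex chain of tangency points, superimposes rotated copies, modifies the construction for an odd cycle, and fits the pieces together by suitably small displacements and large radii.

\paragraph*{Results and organization.}
Section~\ref{sec:structure} is a complete proof of the characterization.
The first half uses the inscribed angle theorem and needs no perturbation, case analysis, or fact about closed curves.
The second half lists the disks by their coordinates and checks all pairs with one identity.

The other sections give consequences.
Section~\ref{sec:algo} recovers both algorithms of~\cite{BGKRS} without using~\cite{Bock,Gyori}.
Section~\ref{sec:pseudo} proves Grelier's conjecture, and Section~\ref{sec:persp} raises two questions.
We do not revisit the separate hardness results of~\cite{BGKRS} for ellipses and triangles.

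\paragraph*{Definitions and notations.}
A graph is \emph{co-disk} if its complement is a disk graph, so its edges are the \emph{disjoint} pairs in some family of disks.
We identify the plane with $\mathbb C$, and write $\mathbb S$ for the unit circle and $\langle\cdot,\cdot\rangle$ for the real scalar product.
The \emph{support function} of a compact convex set $K$ is $h_K(w)=\max_{p\in K}\langle p,w\rangle$, for $w\in\mathbb S$.
For a disk with center $c$ and radius $r$, it equals $\langle c,w\rangle+r$.
We use the inscribed angle theorem in the following form: if $p,q\in\mathbb S$, then the argument of $(z-p)/(z-q)$ is constant as $z$ runs over an arc of $\mathbb S$ avoiding $p$ and $q$.
This includes the trivial case $p=q$.

In a graph, $d$ is the shortest-path distance (possibly infinite), $N[X]$ is the set of vertices at distance at most $1$ from $X$, and $\alpha$ is the independence number.
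An \emph{odd cycle cover} of $H$ is a vertex set $X$ such that $H-X$ is bipartite.

\section{Co-disk graphs of degree at most 2}\label{sec:structure}

\begin{theorem}[Bonnet et al.~\cite{BGKRS}]\label{thm:main}
Let $H$ be a graph whose components are paths and cycles.
Then $H$ is co-disk if and only if at most one component is an odd cycle.
\end{theorem}

The two implications are Theorems~\ref{thm:no} and~\ref{thm:yes}.

\subsection{Two odd cycles are never co-disk}

As in~\cite{BGKRS,JACM}, we combine one constraint for each pair of positions on the two cycles, and find that the product of their lengths is even.
We keep only the directions of the edges, an idea that also underlies the topological argument for unit balls in~\cite{BBBCT}.

\begin{theorem}\label{thm:no}
In a co-disk graph, any two vertex-disjoint odd cycles are joined by an edge.
\end{theorem}

\begin{proof}
Take two vertex-disjoint cycles with no edge between them, represented by disks $(A_i)_{i\in\mathbb Z_s}$ and $(B_j)_{j\in\mathbb Z_t}$.
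Consecutive disks of either cycle are disjoint, and every $A_i$ meets every $B_j$.
We prove that $st$ is even.

Let $u_i\in\mathbb S$ point from the center of $A_i$ to the center of $A_{i+1}$, so that
\begin{equation}\label{eq:sep}
\langle p,u_i\rangle<\langle q,u_i\rangle
\qquad\text{for all } p\in A_i,\ q\in A_{i+1}.
\end{equation}
Define $v_j$ from $B_j$ and $B_{j+1}$ in the same way.
Since $B_j$ meets both $A_{i+1}$ and $A_{i-1}$, it reaches further than $A_i$ in the directions $u_i$ and $-u_{i-1}$.
Together with the symmetric statement, this says that
\begin{equation}\label{eq:sign}
h_{B_j}-h_{A_i}\quad\text{is positive at } u_i,\,-u_{i-1}
\quad\text{and negative at } v_j,\,-v_{j-1}.
\end{equation}
In particular $u_i\neq\pm v_j$ for all $i,j$.
The function in~\eqref{eq:sign} has the form $w\mapsto\langle c,w\rangle+r$, so the part of $\mathbb S$ where it is negative is an arc.
Thus $v_j$ and $-v_{j-1}$ lie on an arc avoiding $u_i$ and $-u_{i-1}$.

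By the inscribed angle theorem, $(z-u_i)/(z+u_{i-1})$ has the same argument at $z=v_j$ and at $z=-v_{j-1}$.
The quotient of these two values, the cross-ratio
\[
\rho_{ij}=\frac{(u_i-v_j)(u_{i-1}-v_{j-1})}{(u_{i-1}+v_j)(u_i+v_{j-1})},
\]
is therefore a positive real number.
Multiplying over all $i,j$ and shifting the cyclic indices gives
\[
0<\prod_{i,j}\rho_{ij}=\prod_{i,j}\left(\frac{u_i-v_j}{u_i+v_j}\right)^{2}.
\]
The difference and the sum of two unit vectors are orthogonal, so each fraction on the right is nonzero and purely imaginary.
Hence all $st$ squares are negative, and $st$ is even.
\end{proof}

\subsection{Unions with at most one odd cycle are co-disk}

For $x\in\{-3,0,3\}$ and an integer $i\geqslant0$, let $D(x,i)$ be the disk having as a diameter the vertical segment
\[
\text{from } (x,-6^{-k}) \text{ to } (x,6^{k}),
\qquad\text{where } k=(-1)^i\,i .
\]
We call $i$ its \emph{level}.
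Each level has one \emph{middle} disk ($x=0$) and two \emph{side} disks ($x=\pm3$).

\begin{lemma}\label{lem:family}
The disks $D(x,i)$ and $D(x',i')$ are disjoint if and only if $x\neq x'$ and either $|i-i'|=1$ or $i=i'=0$.
\end{lemma}

\begin{proof}
Let their centers be $(x,y)$, $(x',y')$ and their radii $r$, $r'$.
Then $r\pm y=6^{\pm k}$ and $r'\pm y'=6^{\pm k'}$.
The disks are disjoint exactly when
\[
(x-x')^2>(r+r')^2-(y-y')^2=(6^{k}+6^{-k'})(6^{-k}+6^{k'})=2+6^{k+k'}+6^{-(k+k')}.
\]
The left side is $0$ if $x=x'$, and is $9$ or $36$ otherwise.
The right side lies in $[4,9)$ if $|k+k'|\leqslant1$, and exceeds $38$ otherwise.
So disjointness means that $x\neq x'$ and $|k+k'|\leqslant1$.
Finally, $|k+k'|$ is the odd number $|i-i'|$ if $i$ and $i'$ have different parities, and is the even number $i+i'$ if they have the same parity.
\end{proof}

\begin{theorem}\label{thm:yes}
Every disjoint union of paths, even cycles, and at most one odd cycle is co-disk.
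\end{theorem}

\begin{proof}
Join two of the disks $D(x,i)$ when they are disjoint.
We find the required union as an induced subgraph.
A path is an induced subgraph of a long even cycle, so it is enough to treat cycles.

By Lemma~\ref{lem:family}, the side disks on an interval of levels form two paths, along each of which the sign of $x$ alternates.
The only possible edge between these paths joins their ends at level $0$.
A middle disk on the level just before or just after the interval is adjacent precisely to the two ends next to it.
Therefore:
\begin{itemize}
\item for $s\geqslant1$, the side disks of levels $0,\ldots,s-1$ and the middle disk of level $s$ induce $C_{2s+1}$;
\item for $s\geqslant2$ and $\ell\geqslant0$, the side disks of levels $\ell+1,\ldots,\ell+s-1$ and the middle disks of levels $\ell$ and $\ell+s$ induce $C_{2s}$.
\end{itemize}
Place the odd cycle first, if there is one, and then the even cycles, leaving one level unused after each cycle.
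By Lemma~\ref{lem:family}, no edge joins two different cycles.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Algorithmic consequences}\label{sec:algo}

Passing to the complement, we seek a maximum independent set in a graph $H$ such that
\begin{equation}\tag{$\star$}\label{eq:star}
\text{any two vertex-disjoint odd cycles are joined by an edge.}
\end{equation}
This property passes to induced subgraphs, and it is all that we use.
In particular, no disk representation is needed.
We retain the strategy of~\cite{BGKRS}: branch on vertices of large degree, then reduce to bipartite graphs, where a maximum (weight) independent set can be found in polynomial time.

The following lemma does the second step for both algorithms.
Cutting along distance layers around a shortest odd cycle is an idea of Bonamy et al.~\cite{BBBCT}.
Our version is closest to that of Dvo\v{r}\'ak and Pek\'arek~\cite{DP}, who delete a layer and a ball where we delete two layers.

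\begin{lemma}\label{lem:cover}
If $H$ satisfies~\eqref{eq:star} and has $n$ vertices and maximum degree at most $\Delta$, then an odd cycle cover of size at most $\sqrt{10n\Delta}$ can be found in polynomial time.
\end{lemma}

\begin{proof}
We may assume that $H$ is not bipartite.
By breadth-first search from every vertex, find a shortest odd cycle $C$, of length $2m+1$.
All distances below are taken in $H$.
Two kinds of sets induce bipartite graphs:
\begin{enumerate}
\item[(i)] the set of vertices at distance at least $2$ from $C$, by~\eqref{eq:star};
\item[(ii)] any ball of radius $m-1$, since an edge inside one of its distance layers would give an odd closed walk of length at most $2m-1$.
\end{enumerate}
Put $k=\lceil m/2\rceil$.
By~(i), $X_0=N[C]$ is an odd cycle cover.
Each of its vertices has a neighbor on $C$, so $|X_0|\leqslant(2m+1)\Delta\leqslant5k\Delta$.

Choose vertices $a,b$ splitting $C$ into paths of lengths $m$ and $m+1$.
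Going through a nearest vertex of $C$, we see that every vertex $x$ satisfies
\[
d(x,a)+d(x,b)\leqslant m+1+2d(x,C).
\]
For $1\leqslant t\leqslant k$, let $X_t=\{x: d(x,C)=t \text{ or } d(x,a)=2t-1\}$.
On a component of $H-X_t$, each of these two distances stays on one side of its deleted value.
If $d(\cdot,C)>t$ there, the component is bipartite by~(i).
If $d(\cdot,a)\leqslant2t-2$, it is bipartite by~(ii), as $2t-2\leqslant m-1$.
Otherwise $d(\cdot,b)\leqslant m+1+2(t-1)-2t=m-1$, and~(ii) applies again.
So $X_t$ is an odd cycle cover.

No vertex lies in more than two of $X_1,\ldots,X_k$, so one of them has size at most $2n/k$.
The smallest of $X_0,\ldots,X_k$ thus has size at most $\min(5k\Delta,2n/k)\leqslant\sqrt{10n\Delta}$.
\end{proof}

To \emph{branch} on a vertex $v$ is to try both deleting $v$, and selecting $v$ and deleting $N[v]$.
A leaf of the resulting search tree consists of a selected set $S$ and a remaining graph $H'$, and $\alpha(H)$ is the maximum of $|S|+\alpha(H')$ over the leaves.
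Different leaves have different sets $S$.
If $|S|\leqslant q$ at every leaf, there are therefore at most $(n+1)^q$ leaves.

\subsection{QPTAS}

\begin{theorem}\label{thm:qptas}
For $0<\varepsilon\leqslant1$, \cli on $n$-vertex disk graphs has a $(1+\varepsilon)$-approximation algorithm with running time $2^{O(\varepsilon^{-2}\log^2n)}$.
\end{theorem}

\begin{proof}
Let $\delta=\varepsilon^2/90$.
In the complement, branch on a vertex of degree at least $\delta n'$ as long as one exists, where $n'$ is the current number of vertices.
Each selection multiplies $n'$ by at most $1-\delta$.
Hence $|S|\leqslant1+\delta^{-1}\ln n$, which gives the running time.

At a leaf, Lemma~\ref{lem:cover} provides an odd cycle cover $X$ of $H'$ with $|X|\leqslant\varepsilon n'/3$.
Compute a maximum independent set $I$ of the bipartite graph $H'-X$.
Then $|I|\geqslant(n'-|X|)/2\geqslant n'/3$, so $\alpha(H')\leqslant|I|+|X|\leqslant(1+\varepsilon)|I|$.
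Return the largest of the sets $S\cup I$.
\end{proof}

\subsection{Subexponential algorithm}

\begin{theorem}\label{thm:exact}
\cli on $n$-vertex disk graphs can be solved in time $2^{O(n^{2/3}\log^{1/3}n)}$.
\end{theorem}

\begin{proof}
In the complement, branch on a vertex of degree at least $\Delta=n^{1/3}\log^{2/3}n$ as long as one exists.
Then $|S|\leqslant n/\Delta$.
At a leaf, take the cover $X$ of $H'$ given by Lemma~\ref{lem:cover}.
For each independent set $Y\subseteq X$, extend $S\cup Y$ by a maximum independent set of the bipartite graph $H'-(X\cup N[Y])$.
The best set found is optimal.
Up to a polynomial factor, the time spent is $(n+1)^{n/\Delta}\,2^{\sqrt{10n\Delta}}$, as required.
\end{proof}

The same algorithm handles vertex weights.
The two special cases noted in~\cite{BGKRS} follow by omitting the branching.
If the complement has bounded degree, the time is $2^{O(\sqrt n)}$.
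If its shortest odd cycle also has bounded length, then $|X_0|$ is bounded and the time is polynomial.

\section{Other intersection graphs}\label{sec:pseudo}

A family of \emph{convex pseudo-disks} consists of compact convex sets with nonempty interiors, any two of whose boundaries share at most two points.
The proof of Theorem~\ref{thm:no} carries over once we have the following elementary fact.

\begin{lemma}\label{lem:alternate}
For two convex pseudo-disks $K$ and $L$, there are no directions $w_1,w_2,w_3,w_4$, in this cyclic order, such that $h_K-h_L$ is positive at $w_1,w_3$ and negative at $w_2,w_4$.
\end{lemma}

\begin{proof}
Suppose that there are.
Then neither set contains the other.
We first check that $\partial K\setminus L$ is path-connected.
The set $\partial K\setminus\partial L$ has at most two components, each lying inside or outside $L$.
So the only obstacle is that there are two common boundary points and both arcs between them lie outside $L$.
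In that case the interior of $L$ misses $\partial K$, and hence misses $K$, because $L\not\subseteq K$.
The segment between the two common points then lies in both boundaries, which is impossible.
Likewise, $\partial L\setminus K$ is path-connected.

Let $M$ be the convex hull of $K\cup L$, and let $p_i\in K\cup L$ maximize $\langle\cdot,w_i\rangle$.
Then $p_1,p_3\in\partial K\setminus L$ and $p_2,p_4\in\partial L\setminus K$, so cyclically consecutive points are distinct.
As $w_i$ is an outer normal of $M$ at $p_i$, the points occur on $\partial M$ in the order $p_1,p_2,p_3,p_4$.
A path from $p_1$ to $p_3$ in $\partial K\setminus L$ and a path from $p_2$ to $p_4$ in $\partial L\setminus K$ are then disjoint paths in $M$ with alternating ends on $\partial M$.
This contradicts the Jordan curve theorem.
\end{proof}

\begin{theorem}
The complement of an intersection graph of convex pseudo-disks satisfies~\eqref{eq:star}.
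Consequently, Theorems~\ref{thm:main}, \ref{thm:qptas}, and~\ref{thm:exact} hold with convex pseudo-disks in place of disks.
\end{theorem}

\begin{proof}
Follow the proof of Theorem~\ref{thm:no}.
Disjoint compact convex sets are strictly separated by a line, so we can choose $u_i$ satisfying~\eqref{eq:sep}, and similarly $v_j$.
This gives~\eqref{eq:sign}.
By Lemma~\ref{lem:alternate}, the points $v_j$ and $-v_{j-1}$ lie on an arc avoiding $u_i$ and $-u_{i-1}$, and the cross-ratio computation is unchanged.
The consequences follow because distinct disks are convex pseudo-disks and Section~\ref{sec:algo} uses only~\eqref{eq:star}.
\end{proof}

\section{Perspectives}\label{sec:persp}

The obstruction depends only on the way two support functions can alternate, so it does not distinguish disks from convex pseudo-disks.
Is \cli NP-hard on the larger class, a possibility raised in~\cite{BGM}?
On the algorithmic side, the exponent $2/3$ comes from balancing $n/\Delta$ against $\sqrt{n\Delta}$.
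It would be interesting to know whether~\eqref{eq:star} alone allows a running time of $2^{\tilde O(\sqrt n)}$.

\end{document}
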